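# Counting Hidden States via the Linear Convex Order and the Lorenz Zonoid: Projective versus General Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves the conjecture of Zhang, Zhang, and Chitambar that simulating general measurements on a two-qubit Werner state can require more hidden states than simulating projective measurements. On an explicit interval of visibilities, five hidden states suffice for projective measurements, and no five suffice for general ones. We also show that the two costs are exactly equal near the steering threshold. At distance $\varepsilon$ from the threshold, the common cost lies between constant multiples of $\varepsilon^{-2/3}$ and $\varepsilon^{-7/10}$. The proofs treat the two tasks as the linear-Blackwell and Blackwell comparisons of the same experiments.

---

Local hidden state models reproduce measurements on an entangled state by classical means. Formally, a source sends a random label to Alice and a quantum state determined by that label to Bob. When Alice is asked to measure, she announces an outcome using only the label. The model succeeds if Bob's conditional states are those predicted by quantum theory. Its *cost* is the number of labels, which measures the shared randomness it consumes.

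The benchmark is the two-qubit Werner state with visibility $r$. Let $N_P(r)$ be the least cost of a model for all projective measurements, and let $N_G(r)$ be the least cost for all general measurements (POVMs). Clearly $N_P(r)\le N_G(r)$. With unlimited randomness, the two tasks are feasible in the same range, $r\le 1/2$ (Zhang and Chitambar, 2024; Renner, 2024).

Zhang and Chitambar ask whether finite randomness separates the tasks. Zhang, Zhang, and Chitambar (2025, Conjecture 1) conjecture from numerical evidence that it does, that is, that $N_G\ne N_P$. A proof must rule out every ensemble of hidden states of a given size.

We settle this conjecture using the comparison of experiments in Chen (2025). Chen's *linear-Blackwell order* replaces the convex order in Blackwell's theorem by the linear convex order. It amounts to inclusion of Lorenz zonoids and is tested by binary decisions. In our setting, projective measurements require linear-Blackwell dominance, whereas general measurements require Blackwell dominance. The conjecture thus concerns the number of signals needed to dominate in each order.

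### Applications to Simulation Cost

We obtain three results. First, $N_P(r)=5<N_G(r)$ for $0.3701\le r\le0.3713$ (Theorem 1). This proves the conjecture.

Next, the separation disappears near the threshold. For $r$ close to $1/2$, every ensemble that explains projective measurements also explains general ones. Hence $N_G(r)=N_P(r)$ there (Theorem 2).

Finally, with $\varepsilon=1/2-r$, both costs lie between $c\varepsilon^{-2/3}$ and $C\varepsilon^{-7/10}$ (Theorem 3). We do not determine the exact exponent.

### Related Literature

Werner (1989) constructs the model for projective measurements at $r=1/2$, and Wiseman, Jones, and Doherty (2007) show that this visibility is optimal. Bowles, Hirsch, Quintino, and Brunner (2015) construct models with finite shared randomness. Zhang and Chen (2026) show that the two steering thresholds of Werner states agree in every dimension, without a limit on randomness.

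The closest work is that of Zhang, Zhang, and Chitambar (2025), who denote our costs by $N(r)$ and $\gamma(\omega_r)$. They prove that $N_P(r)\ge5$ for $r>1/3$, that the costs agree for planar measurements, and that $N_P(r)\ge c\varepsilon^{-2/5}$. Zhang and Chitambar (2024) exhibit one five-element ensemble that explains projective measurements up to $r\approx0.3714$ but fails for general measurements above $0.3220$. Our projective example attains the same value. The new part of Theorem 1 is the bound for all five-element ensembles.

The zonoid description of projective steering appears in Nguyen, Nguyen, and Gühne (2019) and in Zhang, Zhang, and Chitambar (2025). The link between zonoids and the linear convex order goes back to Koshevoy and Mosler (1996).

Theorem 3 also concerns a one-sided problem of approximating the ball by zonotopes (Betke and McMullen, 1983; Bourgain and Lindenstrauss, 1988; Joós and Lángi, 2023). For two-sided approximation in $\mathbb R^3$ with $n$ segments, the optimal error has order $n^{-5/4}$ (Bourgain, Lindenstrauss, and Milman, 1989; Matoušek, 1996; Siegel, 2025). That rate gives $N_P(r)\le C\varepsilon^{-4/5}$. We show that the one-sided error has strictly smaller order.

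## 1. Preliminaries

### 1.1. Ensembles and Measurements

The Werner state is $\omega_r=r|\Psi^-\rangle\langle\Psi^-|+(1-r)I/4$, where $|\Psi^-\rangle$ is the singlet. We assume $0<r\le1/2$.

A *measurement* is a finite family of effects $p_i(I+y_i\cdot\vec\sigma)$, where
$$p_i>0,\qquad |y_i|\le1,\qquad \sum_i p_i=1,\qquad \sum_i p_iy_i=0.$$
It is *projective* if it has two outcomes with $y_\pm=\pm u$ for a unit vector $u$. Outcome $i$ leaves Bob with the unnormalized state $p_i(I-ry_i\cdot\vec\sigma)/2$.

Write hidden states as $(I-x\cdot\vec\sigma)/2$. An *ensemble* is then a mean-zero random vector $X$ in the unit ball of $\mathbb R^3$. Its *size* is the cardinality of its support.

**Definition 1.** The ensemble $X$ *explains* a measurement at visibility $r$ if there are measurable functions $q_i\ge0$ with $\sum_iq_i=1$ and
$$\mathbb E[q_i(X)(1,X)]=p_i(1,ry_i)\quad\text{for each }i.\tag{1}$$

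Thus $N_P(r)$ and $N_G(r)$ are the least sizes of ensembles explaining all projective measurements and all measurements, respectively. The function $N_G$ is nondecreasing, since the vectors $y_i$ may be shrunk.

Throughout, $U$ is uniform on the unit sphere, so $\mathbb E|v\cdot U|=|v|/2$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

### 1.2. Convex Order and Linear Convex Order

We write $X\succeq_{\rm cx}Y$ if $\mathbb Ef(X)\ge\mathbb Ef(Y)$ for all convex $f$. We write $X\succeq_{\rm lcx}Y$ if $u\cdot X\succeq_{\rm cx}u\cdot Y$ for all $u$. When the means agree, the latter is equivalent to $\mathbb E|u\cdot X-t|\ge\mathbb E|u\cdot Y-t|$ for all $u,t$.

Associate with a measurement the random vector $Y$ that equals $y_i$ with probability $p_i$. Equation (1) says that $rY$ is a conditional mean of $X$. By Blackwell's (1953) theorem, this is possible exactly when $X\succeq_{\rm cx}rY$.

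## 2. Characterizations

The *Lorenz zonoid* of an ensemble is $\mathcal Z(X)=\{\mathbb E[q(X)(1,X)]:0\le q\le1\}$. The first lemma specializes Chen's (2025) characterizations.

**Lemma 1.** *The following statements are equivalent:*

(i) *$X$ explains every projective measurement at visibility $r$;*

(ii) *$\frac12(1,ru)\in\mathcal Z(X)$ for every unit vector $u$;*

(iii) *$\mathbb E|u\cdot X-t|\ge r$ for every unit vector $u$ and every $t\in\mathbb R$;*

(iv) *$X\succeq_{\rm lcx}rY$ for every measurement $Y$.*

For general measurements, it is enough to check a family of four-action decision problems.

**Lemma 2.** *Suppose that*
$$\mathbb E\max_{1\le i\le4}\,(z_i\cdot X-r|z_i|)\ge0\quad\text{whenever }0\in\operatorname{conv}\{z_1,\dots,z_4\}.\tag{2}$$
*Then $X$ explains every measurement at visibility $r$.*

Both lemmas are proved in Appendix A.

## 3. Five Hidden States

**Theorem 1.** *Let $r_1=(4+\sqrt[3]{36})^{-1/2}=0.37006\ldots$ and $r_2=2/\sqrt{29}=0.37139\ldots$. Then*
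$$N_P(r)=5<N_G(r)\qquad\text{for every }r\in(r_1,r_2].$$

With four hidden states, (1) determines the response uniquely. This is the irredundant case, in which the two orders coincide (Chen, 2025, Proposition 9). A fifth state leaves one free parameter for each outcome, and we can associate a ball in $\mathbb R^3$ with each state. Projective measurements force these balls to meet in pairs. General measurements also force a common point within each of two groups of balls. We turn these conditions into two bounds on the covariance matrix of $X$, which together give $r\le r_1$. The proof is in Appendix B.

## 4. Near the Steering Threshold

**Theorem 2.** *There is $r_0<1/2$ such that, for each $r\in[r_0,1/2]$ and each ensemble $X$, the following statements are equivalent:*

(i) *$X$ explains every projective measurement at visibility $r$;*

(ii) *$X\succeq_{\rm lcx}rY$ for every measurement $Y$;*

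(iii) *$X$ explains every measurement at visibility $r$.*

*In particular, $N_G(r)=N_P(r)$ on this interval.*

Near the threshold, every ensemble satisfying (i) is close to $U$. For $U$, inequality (2) is strict except at binary problems. Splitting an action of a binary problem yields a first-order gain and only a second-order loss. This remains true for nearby ensembles, including discrete ones. Appendix C gives the details.

## 5. Growth of the Cost

For $v_1,\dots,v_n\in\mathbb R^3$, the function $F(u)=\sum_j|u\cdot v_j|$ is the support function of a zonotope. If $\sum_j|v_j|=1$, its mean on the sphere is $1/2$. Define
$$\varepsilon_n=\frac12-\max_{\sum_j|v_j|=1}\ \min_{|u|=1}F(u).$$

**Proposition 1.** *We have $cn^{-3/2}\le\varepsilon_n\le Cn^{-10/7}$ for all $n\ge1$.*

For the upper bound, we place the generators on slightly bent lattices. The error then concentrates near a summable family of great circles. We repair it there by splitting the generators near the poles of those circles, which never shrinks the zonotope. The proof is in Appendix D.

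**Theorem 3.** *For $1/4\le r<1/2$,*
$$c\,(1/2-r)^{-2/3}\le N_P(r)\le N_G(r)\le C\,(1/2-r)^{-7/10}.$$

*Proof.* Suppose an ensemble with atoms $x_1,\dots,x_n$ explains all projective measurements. Put $v_j=\mathbb P(X=x_j)x_j$. Then $\sum_j|v_j|\le1$, and $F\ge r$ on the sphere by Lemma 1. Hence $\varepsilon_n\le1/2-r$, which gives the lower bound.

Conversely, take vectors attaining $\varepsilon_n$, and put mass $|v_j|/2$ at each of $\pm v_j/|v_j|$. By symmetry, $\mathbb E|u\cdot X-t|\ge\mathbb E|u\cdot X|=F(u)$. So $N_P(r)\le2n$ whenever $\varepsilon_n\le1/2-r$. Theorem 2 gives the upper bound for $r\ge r_0$, and monotonicity of $N_G$ covers smaller $r$. ∎

## 6. Concluding Remarks

General measurements cost strictly more at some visibilities, but they cost nothing extra once the number of hidden states is sufficiently large. Our $r_0$ comes from compactness and is not explicit. We also do not know where in $[2/3,7/10]$ the true growth rate lies. Finally, the conjecture of Nguyen, Nguyen, and Gühne (2019) for arbitrary two-qubit states allows unlimited randomness, and our results do not decide it.

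## Appendix A: Proofs of Results in Section 2

### A.1. Proof of Lemma 1

Statements (i) and (ii) are equivalent by (1), taking $q_-=1-q_+$.

The compact convex set $2\mathcal Z(X)-(1,0)$ has support function $(t,b)\mapsto\mathbb E|t+b\cdot X|$. It contains every $(0,ru)$ exactly when this function is at least $r|b|$. Thus (ii) and (iii) are equivalent.

Under (iii), Jensen's inequality gives $\mathbb E|u\cdot X-t|\ge\max(r,|t|)$. Since $ru\cdot Y$ has mean zero and lies in $[-r,r]$, we have $\mathbb E|ru\cdot Y-t|\le\max(r,|t|)$. This proves (iv). Taking $Y=\pm u$ in (iv) gives (iii). ∎

### A.2. Proof of Lemma 2

Suppose $X$ fails to explain $(p_i,y_i)_i$. The attainable left-hand sides of (1) form a compact convex set. By separation, there are $a_i\in\mathbb R^3$ and $d_i\in\mathbb R$ with
$$\mathbb E\max_i(a_i\cdot X+d_i)<\sum_ip_i(ra_i\cdot y_i+d_i).$$

Let $\xi$ minimize $\max_i(r|a_i-\xi|+d_i)$, with minimum $m$. Since $\sum_ip_iy_i=0$, the right-hand side above is at most $m$.

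Put $z_i=a_i-\xi$, and call $i$ active if $r|z_i|+d_i=m$. Either some active $z_i$ vanishes, or the first-order condition places $0$ in the convex hull of the active $z_i/|z_i|$. In both cases, by Carathéodory's theorem, $0$ is in the convex hull of at most four active $z_i$. For these indices,
$$z_i\cdot X-r|z_i|=a_i\cdot X+d_i-\xi\cdot X-m.$$
The expected maximum is therefore negative, contradicting (2). ∎

## Appendix B: Proof of Theorem 1

Since $36>(13/4)^3$, we have $r_1<r_2$. We first show that $N_P(r)=5$ on $(1/3,r_2]$. We then show that $N_G(r)\le5$ implies $r\le r_1$.

### B.1. Projective Measurements

Give probability $497/2050$ to $(0,0,1)$ and $4/41$ to $(0,0,-1)$. Give probability $11/50$ to each vertex of an equilateral triangle on the horizontal circle of height $-9/41$ and radius $40/41$. These five unit vectors form a mean-zero ensemble.

Minimizing $\mathbb E|u\cdot X-t|$ over $|u|=1$ and $t$ amounts to maximizing $|u|$ over the polytope $\{(u,t):\mathbb E|u\cdot X-t|\le1\}$. The maximum is attained at a vertex. At a vertex, $u\cdot x-t$ vanishes at three or more atoms. Indeed, with at most two zeros, we could perturb $(u,t)$ in two opposite directions while preserving the zeros, the other signs, and the expectation.

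It thus suffices to compute the expected distance of $X$ from the ten planes through three atoms:

| Atoms on the plane | Expected distance |
|---|---|
| The three vertices | $625/1681=0.37180\ldots$ |
| Both poles and one vertex | $44\sqrt3/205=0.37175\ldots$ |
| North pole and two vertices | $2/\sqrt{29}$ |
| South pole and two vertices | $5/\sqrt{89}$ |

In the last two rows all atoms lie on one side of the plane, so the entry is the plane's distance from the origin. By Lemma 1, $N_P(r)\le5$ for $r\le r_2$.

Now let $X$ be any finite ensemble explaining all projective measurements. By Lemma 1, its support is not contained in a plane. Hence it has at least four atoms, and $\Sigma=\mathbb E[XX^\top]$ is invertible with $\operatorname{tr}\Sigma\le1$. Define
$$b(x)=r\Sigma^{-1}x.$$
The function $p_i(1+b\cdot y_i)$ satisfies (1). With four atoms it is the only solution, so nonnegativity forces $|b|\le1$ on the support. Then $9r^2\le r^2\operatorname{tr}\Sigma^{-1}=\mathbb E|b|^2\le1$. Thus $r>1/3$ requires at least five atoms.

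### B.2. General Measurements

Suppose $X$ has five atoms and explains every measurement. In the five-dimensional space $L^2(X)$, let $k$ span the orthogonal complement of $1,X_1,X_2,X_3$. Normalize it so that $\mathbb Ek_+=\mathbb Ek_-=1$. Every response has the form
$$q_i=p_i(1+b\cdot y_i+\tau_ik),\qquad\sum_ip_i\tau_i=0.\tag{3}$$
Partition the atoms into $A=\{k\ge0\}$ and $B=\{k<0\}$.

**Step 1: Constraints across the groups.** Fix $x\in A$, $x'\in B$, and a unit vector $y$. Some $\tau$ makes $1+b\cdot y+\tau k$ nonnegative at both atoms. Multiply these two inequalities by $-k(x')$ and $k(x)$, respectively, and add. Since $y$ is arbitrary,
$$|k(x)b(x')-k(x')b(x)|\le k(x)-k(x').\tag{4}$$
In particular, $|b(x)|\le1$ if $k(x)=0$.

**Step 2: Constraints within the groups.** We claim that there are $s_A,s_B\in\mathbb R^3$ with
$$|b+ks_A|\le1\text{ on }A,\qquad|b+ks_B|\le1\text{ on }B.\tag{5}$$

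Let $s$ minimize
$$\max_{x:\,k(x)>0}\left(\left|\frac{b(x)}{k(x)}+s\right|-\frac1{k(x)}\right),$$
and suppose the minimum $m$ is positive. For each maximizing atom $x$, let $y_x$ be the unit vector opposite to $b(x)/k(x)+s$. The first-order condition gives probabilities $p_x$ with $\sum_xp_xy_x=0$. After discarding zero weights, these define a measurement.

Nonnegativity of its response $q_x$ at the atom $x$ gives $\tau_x\ge m+s\cdot y_x$. Averaging yields $\sum_xp_x\tau_x\ge m>0$, contrary to (3). So $m\le0$. Together with Step 1, this gives $s_A$. The same argument applied to $-k$ gives $s_B$.

**Step 3: A first covariance bound.** Let $\eta$ be the largest eigenvalue of $r^2\Sigma^{-1}$, and let $\alpha$ be the sum of the other two. Put
$$a=\mathbb E[k_+X]=\mathbb E[k_-X],\qquad g=a^\top\Sigma^{-1}a.$$

The function $\beta=b+k_+s_A-k_-s_B$ satisfies $|\beta|\le1$ by (5). It also satisfies $\mathbb E[(X-a)\beta^\top]=rI$. Let $\Gamma=\mathbb E[(X-a)(X-a)^\top]=\Sigma+aa^\top$. The Cauchy–Schwarz inequality gives
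$$r\operatorname{tr}\Gamma^{-1}=\mathbb E[\beta\cdot\Gamma^{-1}(X-a)]\le(\operatorname{tr}\Gamma^{-1})^{1/2}.$$
Now $\operatorname{tr}\Gamma^{-1}=\operatorname{tr}\Sigma^{-1}-|\Sigma^{-1}a|^2/(1+g)$ and $r^2|\Sigma^{-1}a|^2\le\eta g$. Therefore
$$\alpha+\frac{\eta}{1+g}\le1.\tag{6}$$

**Step 4: A second covariance bound.** Write $K_A=\mathbb Ek_+^2$, $K_B=\mathbb Ek_-^2$, and $K=K_A+K_B$. Since $\mathbb E[kb]=0$, Lagrange's identity reads
$$K\,\mathbb E|b|^2=\sum_{\{x,x'\}}\mathbb P(x)\mathbb P(x')\,|k(x)b(x')-k(x')b(x)|^2.$$

The terms within $A$ do not change if $b$ is replaced by $b+ks_A$. By (5) and Lagrange's identity on $A$, they sum to at most $K_A\mathbb P(A)$. Likewise, the terms within $B$ sum to at most $K_B\mathbb P(B)$. By (4), the remaining terms sum to at most $K_A\mathbb P(B)+K_B\mathbb P(A)+2$. Hence $K(\alpha+\eta)\le K+2$.

Apply Bessel's inequality to $|k|$, using the orthonormal system formed by $1$ and the coordinates of $\Sigma^{-1/2}X$. This gives $K\ge4+4g$. Thus
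$$\alpha+\eta\le1+\frac1{2(1+g)}.\tag{7}$$

**Step 5: Conclusion.** Eliminating $g$ from (6) and (7) gives $\alpha+2\eta(\alpha+\eta-1)\le1$. That is,
$$\alpha(1+2\eta)\le1+2\eta-2\eta^2.$$
The right-hand side is therefore positive, and it is at most $3/2$. It follows that
$$\frac4\alpha\ge4+\frac{8\eta^2}{1+2\eta-2\eta^2}\ge4+\frac{16}3\eta^2.$$
By the inequalities between the harmonic, geometric, and arithmetic means,
$$\frac1{r^2}\ge\frac{\operatorname{tr}\Sigma}{r^2}\ge\frac4\alpha+\frac1\eta\ge4+\frac{16}3\eta^2+\frac1{2\eta}+\frac1{2\eta}\ge4+\sqrt[3]{36}.$$
Hence $r\le r_1$. ∎

## Appendix C: Proof of Theorem 2

We use two published facts.

**(a)** An even measure $\nu$ on the sphere is determined by $u\mapsto\int|u\cdot x|\,d\nu$. An odd signed measure is determined by its values on hemispheres (Groemer, 1996, Section 3.4).

**(b)** At visibility $1/2$, the ensemble $U$ explains every three-outcome measurement with unit vectors $y_i$. Moreover, the response for any one prescribed outcome $j$ can be taken to be $q_j(x)=2p_j\mathbf 1\{y_j\cdot x>0\}$ (Zhang and Chitambar, 2024; Theorem 1 and Observation 1 of the arXiv version).

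By Lemma 1, only (i) $\Rightarrow$ (iii) needs proof. Suppose it fails for ensembles $X_m$ at visibilities $r_m\to1/2$. By Lemma 2, there are quadruples $z^m$ violating (2). Normalize them so that $\max_i|z_i^m|=1$. Passing to a subsequence, let $z^m\to z$ and $X_m\to X$ in distribution.

**Step 1: The limit ensemble is uniform.** By Lemma 1, $\mathbb E|u\cdot X-t|\ge1/2$ for all unit $u$ and all $t$. At $t=0$, the average over $u$ is $\mathbb E|X|/2$. Hence $|X|=1$ almost surely, and $\mathbb E|u\cdot X|=1/2$ for all $u$.

By (a), the even part of the law of $X$ is uniform, so $X$ has a density on the sphere. The function $t\mapsto\mathbb E|u\cdot X-t|$ is then differentiable and minimized at $0$. Every hemisphere therefore has probability $1/2$. By (a) again, $X$ has the law of $U$.

**Step 2: The limit problem is binary.** Put $\ell_i(x)=z_i\cdot x-|z_i|/2$ and $f=\max_i\ell_i$. Then $\mathbb Ef(U)\le0$ and $0\in\operatorname{conv}\{z_i\}$. No $z_i$ vanishes, since otherwise $f$ would be nonnegative everywhere and positive on a cap.

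Let $y_i=z_i/|z_i|$. Choose a minimal index set $S$ carrying probabilities $p_i>0$ with $\sum_Sp_iy_i=0$, and relabel so that $S$ consists of the first indices. Any response explaining this measurement satisfies $\mathbb E[q_i\ell_i]=0$. Consequently,
$$\sum_{i\in S}\mathbb E[q_i(f-\ell_i)]=\mathbb Ef(U)\le0.$$
So $q_i$ vanishes almost everywhere on $\{\ell_i<f\}$. The functions $\ell_i$ with $i\in S$ are distinct, so ties among them have probability zero. Every response must therefore be $\{0,1\}$-valued almost everywhere.

If $|S|=3$, minimality gives $0<2p_1<1$. The response in (b) is then not $\{0,1\}$-valued.

If $|S|=4$, put $v=p_1y_1+p_2y_2$. Minimality gives $0<|v|<p_1+p_2$. Apply (b) to $(y_1,y_2,-v/|v|)$ with weights proportional to $(p_1,p_2,|v|)$, prescribing the last outcome. Do the same for $(y_3,y_4,v/|v|)$ with weights proportional to $(p_3,p_4,|v|)$. After undoing the normalizations, we obtain nonnegative solutions of (1) with
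$$q_1+q_2=p_1+p_2+|v|\operatorname{sgn}(v\cdot x),\qquad q_3+q_4=p_3+p_4-|v|\operatorname{sgn}(v\cdot x).$$
These form a response, and $q_1+q_2\in(0,1)$ on a hemisphere. This is again a contradiction.

Hence $|S|=2$ and $y_1=-y_2=u$. The two hemispheres provide a response, so $f=\ell_1$ on one and $f=\ell_2$ on the other. Continuity at the equator gives $|z_1|=|z_2|=s$. Thus $\ell_j(x)\le s(|u\cdot x|-1/2)$ on the sphere for every $j$.

This inequality extends to the ball, because each half-ball is the convex hull of a hemisphere. Taking $x=y_j/2$ gives $y_j=\pm u$. Taking $x=0$ and $x=y_j$ gives $|z_j|=s$. By normalization, every $z_j$ equals $u$ or $-u$.

**Step 3: Nearby problems satisfy (2).** Let $I_\pm=\{i:z_i=\pm u\}$. Choose convex weights $\lambda_i^m$ with $\sum_i\lambda_i^mz_i^m=0$. The total weight of each group tends to $1/2$. Let $\bar z_\pm^m$ be the weighted means within the groups. They point in opposite directions and converge to $\pm u$. Define
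$$f_m(x)=\max_i(z_i^m\cdot x-r_m|z_i^m|),\qquad g_m(x)=\max_\pm(\bar z_\pm^m\cdot x-r_m|\bar z_\pm^m|).$$
Using the response to the projective measurement along $\bar z_+^m$, we get $\mathbb Eg_m(X_m)\ge0$.

Let $\delta_m$ be the largest distance of a vector $z_i^m$ from its group mean. Then $\delta_m\to0$. Also $\delta_m>0$, since $\mathbb Ef_m(X_m)<0$. Averaging within each group and expanding the norm to second order gives
$$f_m\ge g_m-C\delta_m^2.\tag{8}$$

Along a subsequence, and after interchanging signs if necessary, a fixed $i\in I_+$ attains $\delta_m$ and $(z_i^m-\bar z_+^m)/\delta_m$ converges to a unit vector $w$. Let $\Omega=\{|x|\le1:u\cdot x>1/4\}$. For large $m$, the plus sign attains $g_m$ on $\Omega$. Hence, uniformly on $\Omega$,
$$f_m(x)-g_m(x)\ge\delta_m\,[w\cdot(x-u/2)-o(1)].$$
Combining this with (8) and the portmanteau theorem,
$$\liminf_m\frac{\mathbb E[f_m(X_m)-g_m(X_m)]}{\delta_m}\ge\mathbb E\big[\mathbf 1_\Omega(U)\,(w\cdot(U-u/2))_+\big].$$
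The right-hand side is positive, because $u/2$ is interior to the convex hull of the spherical cap $\{|x|=1:u\cdot x>1/4\}$. Thus $\mathbb Ef_m(X_m)>0$ for large $m$, a contradiction. ∎

## Appendix D: Proof of Proposition 1

### D.1. Lower Bound

We use the standard empty-cell test function from numerical integration.

Fix $v_1,\dots,v_n$ with $\sum_j|v_j|=1$, and let $m=\min_{|u|=1}F(u)$. We may assume $m\ge1/4$. Divide $[0,1]^2$ into squares of side $h=1/\lceil\sqrt{2n}\rceil$. At least half of the open squares contain none of the points $(v_{j1}/v_{j3},v_{j2}/v_{j3})$ with $v_{j3}\ne0$.

Place a rescaled copy of a fixed nonnegative smooth bump in each empty square, and call the sum $f$. Then $\int f\ge c$, and its derivatives of order $j\le4$ are $O(h^{-j})$. Define
$$\tilde f(x)=|x_3|\,f(x_1/x_3,x_2/x_3),$$
with $\tilde f(x)=0$ if $x_3=0$. By construction,
$$\sum_j\tilde f(v_j)=0,\qquad\mathbb E\tilde f(U)\ge c.\tag{9}$$

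Let $e_\theta=(\cos\theta,\sin\theta)$, and let $R_\theta(t)$ be the integral of $f$ over the line $e_\theta\cdot z=t$. This function is supported in $[-2,2]$, and $|R_\theta^{(j)}|\le Ch^{-j}$ for $j\le4$. Fourier inversion in polar coordinates gives $f(z)=\int_0^\pi\psi_\theta(e_\theta\cdot z)\,d\theta$, where
$$\psi_\theta(t)=\frac1{4\pi^2}\int_{\mathbb R}\frac{2R_\theta(t)-R_\theta(t+s)-R_\theta(t-s)}{s^2}\,ds.$$

Differentiating twice and splitting the integral at $|s|=h$ gives $|\psi_\theta''|\le Ch^{-3}$. For $|t|\ge4$, we have $\psi_\theta(t)=-(2\pi^2)^{-1}\int R_\theta(s)(t-s)^{-2}ds$, so $\psi_\theta^{(j)}(t)=O(|t|^{-2-j})$ for $j\le2$. Hence
$$|\psi_\theta''(t)|\le Ch^{-3}(1+t^2)^{-2}.\tag{10}$$

The decay also gives $\psi_\theta(y)=\frac12\int|y-t|\psi_\theta''(t)\,dt$ and $\int\psi_\theta''=0$. Writing $u(\theta,t)=(e_\theta,-t)/\sqrt{1+t^2}$, we obtain, for every $x\in\mathbb R^3$,
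$$\tilde f(x)=\frac12\int_0^\pi\!\!\int_{\mathbb R}|u(\theta,t)\cdot x|\sqrt{1+t^2}\,\psi_\theta''(t)\,dt\,d\theta.$$
It follows that
$$\sum_j\tilde f(v_j)-2m\,\mathbb E\tilde f(U)=\frac12\int_0^\pi\!\!\int_{\mathbb R}\big[F(u(\theta,t))-m\big]\sqrt{1+t^2}\,\psi_\theta''(t)\,dt\,d\theta.$$

The map $u(\theta,t)$ parametrizes a hemisphere with area element $(1+t^2)^{-3/2}dt\,d\theta$. Since $F\ge m$, (9) and (10) give
$$c\le Ch^{-3}\,\mathbb E[F(U)-m]=Ch^{-3}(1/2-m).$$
Thus $\varepsilon_n\ge cn^{-3/2}$.

### D.2. Upper Bound

The use of a lattice to confine the error to few directions follows work on half-plane discrepancy (Beck and Chen, 1993). Let $h$ be small and put $\kappa=h^{5/7}$. We construct $O(h^{-2})$ vectors with one-sided error $O(\kappa^4)$.

**Step 1: Bent lattices.** Fix a unit vector $e\in\mathbb R^2$ such that
$$\sum_{k\in\mathbb Z^2\setminus\{0\}}|k|^{-2}|k\cdot e|^{-1/2}<\infty.\tag{11}$$
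Such a vector exists because the average of this sum over $e$ is a constant multiple of $\sum_k|k|^{-5/2}$.

Choose a smooth, even, nonnegative partition of unity $\rho_1+\rho_2+\rho_3=1$ on the sphere, with $\rho_i$ supported in $\{|x_i|\ge1/2\}$. We describe the construction for $\rho_3$. The other two pieces are treated by permuting coordinates.

Central projection gives
$$\mathbb E[\rho_3(U)|u\cdot U|]=\int_{\mathbb R^2}|u\cdot(z,1)|\,\varphi(z)\,dz,\qquad\varphi(z)=\frac{\rho_3\big((z,1)/\sqrt{1+|z|^2}\big)}{2\pi(1+|z|^2)^2}.$$
The function $\varphi$ is smooth and supported in $|z|\le\sqrt3$. For small $\kappa$, the map $\Psi(z)=z+\kappa|z|^2e$ is a diffeomorphism from $\{|z|<2\}$ onto its image. For each $z$ in this disc with $\Psi(z)\in h\mathbb Z^2$, take the vector
$$\frac{h^2\varphi(z)}{\det D\Psi(z)}\,(z,1).$$

Let $v_j$ be the nonzero vectors from all three pieces, and put $x_j=v_j/|v_j|$ and $F_0(u)=\sum_j|u\cdot v_j|$. There are $O(h^{-2})$ such vectors. For each unit vector $p$, if $w$ and $h/w$ are small, then
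$$cw^2\le\sum_{j:\ \operatorname{dist}(x_j,\{p,-p\})\le w}|v_j|\le Cw^2.\tag{12}$$
For the upper bound, the sum has $O(w^2/h^2)$ terms, each $O(h^2)$. For the lower bound, some $\rho_i(p)\ge1/3$. That piece supplies at least $cw^2/h^2$ terms of size at least $ch^2$.

**Step 2: Location of the error.** We claim that there are unit vectors $p_l$ and probabilities $\pi_l$, indexed by a countable set, such that every unit vector $u$ satisfies
$$|F_0(u)-1/2|\le C_1\kappa^4+C_1\kappa^3\chi(u),\qquad\chi(u)=\sum_l\pi_l\mathbf 1\{|u\cdot p_l|\le8\kappa\}.\tag{13}$$
Here $C_1$ is an absolute constant.

Write $u=(u',u_3)$ and $\ell(z)=u'\cdot z+u_3$. By Poisson summation, the error from the piece $\rho_3$ is $\sum_{k\ne0}I_k$, where
$$I_k=\int|\ell|\,\varphi\,e^{-i\lambda S}dz,\qquad\lambda=\frac{2\pi|k|}h,\qquad S=\hat k\cdot\Psi,\qquad\hat k=\frac k{|k|}.$$
The formula applies because the function being summed is continuous and compactly supported, and the bounds below give absolute convergence.

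Let $V=\nabla S/|\nabla S|^2$. Its derivatives of each fixed order are bounded on the disc, uniformly in $k$ and $h$. Each integration by parts replaces an amplitude $a$ by $(i\lambda)^{-1}\operatorname{div}(aV)$.

Applying $a\mapsto\operatorname{div}(aV)$ twice to $|\ell|\varphi$ produces a measure on the line $L=\{\ell=0\}$, plus terms $a_1\operatorname{sgn}\ell+a_2|\ell|$ with $a_1,a_2$ uniformly smooth and compactly supported. A third application to these last terms produces a measure of bounded mass. Therefore
$$I_k=-\lambda^{-2}J_k+O(\lambda^{-3}),\qquad J_k=\int_L\frac{2\varphi\,(V\cdot u')^2}{|u'|}\,e^{-i\lambda S}\,ds,$$
where $J_k=0$ if $u'=0$. The amplitude in $J_k$ is uniformly smooth and has support of bounded length.

Let $\tau$ be a unit vector along $L$. On $L$, the phase is a quadratic polynomial in arc length, and within the disc
$$S''=2\kappa\,\hat k\cdot e,\qquad|S'-\hat k\cdot\tau|\le4\kappa.$$
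Van der Corput's lemma states that $|\int ae^{i\phi}|\le C\mu^{-1/2}(\|a\|_\infty+\|a'\|_1)$ on an interval where $|\phi''|\ge\mu$ (Stein, 1993, Chapter VIII). Since $h^{5/2}\kappa^{-1/2}=\kappa^3$, it gives
$$\lambda^{-2}|J_k|\le C\kappa^3|k|^{-2}|k\cdot e|^{-1/2}.\tag{14}$$

Set $p_k=(\hat k^\perp,0)$, so that $|u\cdot p_k|=|u'||\hat k\cdot\tau|$. If $|u\cdot p_k|>8\kappa$, then $|S'|\ge4\kappa$, while $|S''|\le2\kappa$ and $S'''=0$. Three integrations by parts along $L$ then give $|J_k|\le C(\lambda\kappa)^{-3}$. These indices contribute $O(h^5\kappa^{-3})=O(\kappa^4)$ in total.

The remainders $O(\lambda^{-3})$ sum to $O(h^3)=O(\kappa^4)$. For the other indices we use (14). Collecting the three pieces and normalizing the summable weights in (11) proves (13).

Since $\mathbb E\chi(U)=8\kappa$, averaging (13) also gives
$$\sum_j|v_j|=2\,\mathbb EF_0(U)\le1+C\kappa^4.\tag{15}$$

**Step 3: Repair by splitting.** Let $w=M\kappa$, with a constant $M\ge8$ to be chosen. Define
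$$\delta_j=\sum_l\pi_l\mathbf 1\{\operatorname{dist}(x_j,\{p_l,-p_l\})\le w\}\in[0,1].$$
Choose an orthonormal basis $\xi_{j1},\xi_{j2}$ of $x_j^\perp$. Replace $v_j$ by the five vectors
$$(1-\delta_j)v_j,\qquad\tfrac14\delta_j|v_j|\,(x_j\pm10w\,\xi_{ji})\quad(i=1,2).$$
The new support function $F$ satisfies
$$F(u)-F_0(u)=\frac12\sum_j\delta_j|v_j|\sum_{i=1}^2\big(10w|u\cdot\xi_{ji}|-|u\cdot x_j|\big)_+.$$

Suppose $|u\cdot p_l|\le8\kappa$ and $x_j$ is within $w$ of $\pm p_l$. Then $|u\cdot x_j|\le2w$. For small $w$, some $|u\cdot\xi_{ji}|$ is at least $1/2$, so the inner sum is at least $3w$. By (12),
$$F(u)-F_0(u)\ge cM^3\kappa^3\chi(u).$$
Fix $M$ with $cM^3\ge C_1$. For all sufficiently small $h$, (13) then gives $F\ge1/2-C_1\kappa^4$ on the sphere.

By (12), splitting increases the total length by at most $50w^2\sum_j\delta_j|v_j|\le Cw^4$. In view of (15), normalizing the total length to one leaves $O(h^{-2})$ vectors with $\min_{|u|=1}F(u)\ge1/2-C\kappa^4$. Since $\kappa^4=h^{20/7}$, taking $h$ to be a suitable multiple of $n^{-1/2}$ yields $\varepsilon_n\le Cn^{-10/7}$. ∎
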